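\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title[The constant rank theorem for gradient Ricci solitons]{A short proof of the constant rank theorem for gradient Ricci solitons with constant scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{53C25, 53C24, 53E20}

\keywords{Gradient Ricci soliton, constant scalar curvature, rigidity.}

\begin{abstract}
Fern\'andez-L\'opez and Garc\'{\i}a-R\'{\i}o proved that a complete gradient Ricci soliton with constant scalar curvature is rigid exactly when its Ricci operator has constant rank. We give a short self-contained proof, which uses neither isoparametric functions nor the characterization of rigidity by radial flatness. In suitable coordinates the soliton equation says that the coefficients of the metric are homogeneous of degree zero in some of the variables, and the splitting follows by continuity.
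\end{abstract}

\maketitle

\section{Introduction and main result}

Let $(M,g)$ be a connected complete Riemannian manifold of dimension $n$, with Ricci tensor $Rc$ and scalar curvature $R$. One calls it a \emph{gradient Ricci soliton} when the Hessian $H_f$ of some smooth function $f$, the \emph{potential}, satisfies
\begin{equation}\label{soliton}
Rc+H_f=\lambda g
\end{equation}
with $\lambda$ constant. The words \emph{shrinking}, \emph{steady} and \emph{expanding} refer to the cases $\lambda>0$, $\lambda=0$ and $\lambda<0$. Background may be found in \cite{CK, CLN}.

The basic examples are the products $N\times\mathbb{R}^m$ with $Rc_N=\lambda g_N$ and $f=\frac{\lambda}{2}|y|^2$, $y\in\mathbb{R}^m$. Following Petersen and Wylie \cite{PW}, a soliton is \emph{rigid} if it is the quotient of such a product by a group of isometries acting freely on $N$ and orthogonally on $\mathbb{R}^m$. Here potentials with the same Hessian are identified; when $\lambda\neq0$ we shall only need to change $f$ by a constant. Our purpose is to give a simpler proof of the main result of Fern\'andez-L\'opez and Garc\'{\i}a-R\'{\i}o \cite[Theorem 2]{FG}.

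\begin{theorem}\label{main}
Let $(M,g)$ be a complete gradient Ricci soliton with constant scalar curvature. Then it is rigid if and only if the rank of $Rc$ is constant on $M$.
\end{theorem}

\begin{remark}
The constancy of $R$ is a standing assumption in \cite{FG}: it is announced just before the theorem and used in the proof, though not repeated in the displayed statement. It cannot be omitted. Hamilton's cigar and the positively curved rotationally symmetric expanding solitons on $\mathbb{R}^2$ (see \cite[Chapter 4]{CLN}) have Ricci operator of rank two everywhere and are not rigid.
\end{remark}

Cao has conjectured that the condition on the rank is automatic for shrinking solitons. Theorem \ref{main} is the concluding step in several results towards this conjecture, among them \cite{CZ} and \cite{LLOQWZ}.

The shortest complete proof that we know of in the literature has three stages.
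\begin{itemize}
\item[(a)] In \cite{FG}, Wang's results on the focal varieties of transnormal functions \cite{W} and the formula for the weighted Laplacian of $R$ are used to obtain $Rc^2=\lambda Rc$.
\item[(b)] From $Rc^2=\lambda Rc$ one deduces radial flatness, $Rm(\cdot,\nabla f)\nabla f=0$. This is \cite[Proposition 1.3]{PW}. The computation there (we refer to the arXiv version) evaluates the radial curvature only on Ricci eigenvectors. An argument that also covers the components mixing the two eigenspaces is given, for shrinking solitons, by Hor\'acio, Li, Ou, Wu and Zhou \cite[Lemma 5.2 and Proposition 5.4]{HLOWZ}. They combine the weighted Bochner formula for $Rc$ with the Ricci identity to get a partial Codazzi symmetry, and then analyze the radial Jacobi operator.
\item[(c)] Radial flatness implies rigidity by the main theorem of \cite{PW}. Its proof shows that the critical set of $f$ is a totally geodesic submanifold whose normal exponential map is a diffeomorphism, and then recovers the metric along the normal geodesics.
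\end{itemize}

The proof below quotes none of these results, and the full curvature tensor does not occur in it. For (a) we differentiate the identity $Rc(\nabla f)=0$ once and evaluate at a single critical point, so nothing has to be known about the structure of the critical set. Of (b) we keep only the integrability of the two Ricci eigendistributions, which comes from one contraction of the first variation formula for $Rc$. The main new step is Lemma \ref{product}, which replaces the rest of (b) and the analysis in (c) by the fact that a continuous function which is constant along the rays from the origin is constant. The ingredients that we share with earlier work are credited in Remark \ref{credits}.

\section{Proof of the result}

We identify symmetric $2$-tensors with self-adjoint operators and sum over repeated indices. Lie derivatives and pull-backs always refer to the covariant tensors. Besides the Frobenius theorem, we use three textbook facts. First, every gradient Ricci soliton satisfies
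\begin{equation}\label{bianchi}
\diver Rc=\tfrac12\nabla R=Rc(\nabla f),
\end{equation}
by the contracted Bianchi identity and the divergence of \eqref{soliton} (see \cite{CLN}). Second, if a metric varies with velocity $h$, then in an orthonormal frame its Ricci tensor varies with velocity
\begin{equation}\label{variation}
Rc'_{bc}=\tfrac12\nabla_a\left(\nabla_bh_{ac}+\nabla_ch_{ab}-\nabla_ah_{bc}\right)-\tfrac12\nabla_b\nabla_c\tr h
\end{equation}
(see \cite[Chapter 3]{CK}). Third, by de Rham's theorem, a complete simply connected Riemannian manifold whose tangent bundle is the orthogonal sum of two parallel distributions is the Riemannian product of their leaves through a point \cite[Chapter IV, \S6]{KN}.

In the three lemmas that follow, $(M,g)$ is a complete gradient Ricci soliton with $R$ constant and $\lambda\neq0$. Put
\[
X=\lambda^{-1}\nabla f,\qquad P=\lambda^{-1}Rc,\qquad Q=I-P.
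\]
Then $P$ and $Q$ have constant trace, and \eqref{soliton} and \eqref{bianchi} give, for either sign of $\lambda$,
\begin{equation}\label{basic}
\nabla X=Q,\qquad \mathcal{L}_Xg=2Q,\qquad PX=0,\qquad \diver P=\diver Q=0.
\end{equation}

\begin{lemma}\label{projection}
The flow $\varphi_t$ of $X$ is defined for all $t\in\mathbb{R}$, and each orbit converges to a zero of $X$ as $t\to-\infty$. If $Rc$ has constant rank, then $P^2=P$.
\end{lemma}

\begin{proof}
Since $\nabla_XX=QX=X$, the speed of an integral curve is a constant multiple of $e^t$. The curve thus has finite length on every time interval bounded above, and its speed tends to zero as $t\to-\infty$. The first assertion follows from completeness.

Differentiating $PX=0$ in a direction $Y$ gives
\begin{equation}\label{derivative}
(\nabla_YP)X+(P-P^2)Y=0.
\end{equation}
Hence $P^2=P$ at the zeros of $X$. As $\diver P=0$, the trace of \eqref{derivative} gives $\tr P^2=\tr P$ on all of $M$. Suppose that $P$ has constant rank $k$. Evaluating the constant $\tr P$ at a zero of $X$, we find $\tr P=k$. The non-zero eigenvalues $\mu_1,\dots,\mu_k$ of $P$ at an arbitrary point therefore satisfy
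\[
\sum_{i=1}^k(\mu_i-1)^2=\tr P^2-2\tr P+k=0.\qedhere
\]
\end{proof}

When $P^2=P$, the operators $P$ and $Q$ are the orthogonal projections onto complementary smooth distributions, which we denote by $E$ and $F$ respectively. The field $X$ is tangent to $F$. From now on the indices $i,j$ belong to $E$, the indices $\alpha,\beta,\gamma$ belong to $F$, and $a,b,c$ are unrestricted.

\begin{lemma}\label{integrable}
If $P^2=P$, then $E$ and $F$ are integrable.
\end{lemma}

\begin{proof}
Take a local orthonormal frame $\{e_i,e_\alpha\}$ adapted to $E\oplus F$ and write $A_{abc}=\nabla_aQ_{bc}=A_{acb}$. Since $\nabla X=Q$ and $PQ=QP=0$, we have $\mathcal{L}_XRc=\nabla_XRc=-\lambda\nabla_XQ$. This tensor is orthogonal to $Q$, because $|Q|^2=\tr Q$ is constant. So \eqref{variation}, applied to the metrics $\varphi_t^*g$ with $h=2Q$, gives
\[
0=\langle\mathcal{L}_XRc,Q\rangle=Q_{bc}\nabla_a\left(2A_{bac}-A_{abc}\right).
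\]
Now $Q_{bc}A_{bac}=(\diver Q^2)_a=0$, as $Q^2=Q$ is divergence free, and $Q_{bc}A_{abc}=\frac12\nabla_a|Q|^2=0$. By the Leibniz rule we may thus move $\nabla_a$ onto $Q_{bc}$, which yields
\begin{equation}\label{quadratic}
A_{abc}A_{abc}-2A_{abc}A_{bac}=0.
\end{equation}
Differentiating $Qe_j=0$ and $Qe_\beta=e_\beta$ shows that
\[
A_{aij}=A_{a\alpha\beta}=0,\qquad
A_{ij\alpha}=-g(\nabla_{e_i}e_j,e_\alpha),\qquad
A_{\alpha\beta i}=g(\nabla_{e_\alpha}e_\beta,e_i).
\]
Consequently \eqref{quadratic} reads
\begin{align*}
0&=2A_{ij\alpha}(A_{ij\alpha}-A_{ji\alpha})+2A_{\alpha\beta i}(A_{\alpha\beta i}-A_{\beta\alpha i})\\
&=\sum_{i,j,\alpha}g([e_i,e_j],e_\alpha)^2+\sum_{\alpha,\beta,i}g([e_\alpha,e_\beta],e_i)^2.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{product}
If $P^2=P$, then around each point of $M$ there are coordinates $(x^i,y^\alpha)$ in which
\begin{equation}\label{normal}
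P=g_{ij}(x)\,dx^idx^j,\qquad Q=\sum_\alpha(dy^\alpha)^2.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{integrable} and the Frobenius theorem, near any point we can choose independent first integrals $x^i$ of $F$ and $y^\alpha$ of $E$. Together they form a chart, which we take to be a product of balls centered at the origin. In it the $\partial_i$ span $E$ and the $\partial_\alpha$ span $F$, so
\[
P=g_{ij}\,dx^idx^j,\qquad Q=g_{\alpha\beta}\,dy^\alpha dy^\beta,\qquad X=X^\alpha\partial_\alpha.
\]
The three blocks of the equation $\mathcal{L}_Xg=2Q$ are
\begin{equation}\label{blocks}
\begin{gathered}
X(g_{ij})=0,\qquad g_{\alpha\beta}\,\partial_iX^\beta=0,\\
X(g_{\alpha\beta})+g_{\gamma\beta}\,\partial_\alpha X^\gamma+g_{\alpha\gamma}\,\partial_\beta X^\gamma=2g_{\alpha\beta}.
\end{gathered}
\end{equation}
The second says that the $X^\alpha$ do not depend on $x$. The first says that $\mathcal{L}_XP=0$, whence $\mathcal{L}_XQ=2Q$. Thus on all of $M$
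\begin{equation}\label{scaling}
\varphi_t^*P=P,\qquad \varphi_t^*Q=e^{2t}Q.
\end{equation}

Suppose first that the chart is centered at a zero $q$ of $X$. After a change of the variables $y$ alone, and after shrinking the balls, we may assume that the $y^\alpha$ are normal coordinates at $q$ for the induced metric of the leaf $L=\{x=0\}$. For $V$ tangent to $L$ we have $\nabla_VX=V$, and so $\nabla^L_VX=V$. Along a geodesic $\sigma(s)$ of $L$ starting at $q$, the field $X-s\sigma'(s)$ is then parallel in $L$ and vanishes at $s=0$. Hence $X=y^\alpha\partial_\alpha$ on $L$. The same formula holds in the whole chart, since the $X^\alpha$ do not depend on $x$. Now \eqref{blocks} reduces to
\[
y^\gamma\partial_\gamma g_{ij}=0,\qquad y^\gamma\partial_\gamma g_{\alpha\beta}=0.
\]
So all the coefficients of $g$ are constant along the rays $s\mapsto(x,sy)$, $0<s\leq1$, and by continuity at $s=0$ they do not depend on $y$. Moreover, the form
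\[
\lambda^{-1}df=g(X,\cdot)=g_{\alpha\beta}(x)\,y^\beta dy^\alpha
\]
is closed, so the $g_{\alpha\beta}$ do not depend on $x$ either. They keep their value $\delta_{\alpha\beta}$ at $q$, which proves \eqref{normal} near $q$.

Finally, let $p$ be any point. By Lemma \ref{projection}, some $\varphi_t(p)$ lies in one of the charts $(x,y)$ just constructed. By \eqref{scaling}, the coordinates $(x\circ\varphi_t,\,e^{-t}y\circ\varphi_t)$ satisfy \eqref{normal} near $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The Ricci tensor of a rigid soliton is parallel, so its rank is constant. For the converse, suppose first that $\lambda=0$. The divergence of $Rc(\nabla f)=0$ gives $0=\langle Rc,H_f\rangle=-|Rc|^2$. Thus $Rc=H_f=0$, and the soliton is rigid with $N=M$.

Suppose now that $\lambda\neq0$ and that $Rc$ has constant rank $k$. By Lemmas \ref{projection} and \ref{product}, the metric $g=P+Q$ is locally a Riemannian product with factors tangent to $E$ and $F$, the second one flat. In particular $E$ and $F$ are parallel, and by de Rham's theorem the universal cover of $M$ splits accordingly as $N\times\mathbb{R}^{n-k}$. From $Rc=\lambda P$ we get $Rc_N=\lambda g_N$. The lift of $f$ has gradient tangent to $\mathbb{R}^{n-k}$ and Hessian $\lambda Q$, so for a suitable choice of origin it equals $\frac{\lambda}{2}|y|^2$ plus a constant.

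A deck transformation preserves $E$, $F$ and $f$. It is therefore the product of an isometry of $N$ and an isometry of $\mathbb{R}^{n-k}$ fixing the origin. Hence the deck group acts orthogonally on $\mathbb{R}^{n-k}$, and it acts freely on $N$ because it acts freely on $N\times\{0\}$. The soliton is rigid.
\end{proof}

\begin{remark}\label{credits}
The sum of squares that ends Lemma \ref{projection} is taken from \cite{FG}. The argument for the convergence of the orbits appears in the proof of \cite[Lemma 4.1]{HLOWZ}, and \eqref{derivative} occurs in the computations of \cite[Section 2]{PW}. The conclusion of Lemma \ref{integrable} is equivalent to the partial Codazzi symmetry of \cite[Lemma 5.2]{HLOWZ}. Identity \eqref{quadratic} and the passage from it to that symmetry are already there; what differs here is the derivation of \eqref{quadratic} from \eqref{variation}, in which no curvature terms have to be computed and cancelled. Hor\'acio \cite[Proposition 2.1]{H} writes $\nabla f$ as a multiple of the Euler field in Fermi coordinates about the critical set, to show that the volume density is constant along rays. In Lemma \ref{product} the coordinates are adapted to the two foliations instead, and this makes the same reasoning apply to the entire metric.
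\end{remark}

\begin{remark}
The two rigidity criteria of \cite{PW} on which the earlier proof rests follow from the argument above. Let $R$ be constant and $\lambda\neq0$. The rank hypothesis served only to prove $P^2=P$, while $\tr(P-P^2)=0$ holds without it. Hence the soliton is rigid whenever $0\leq P\leq I$. Suppose instead that it is radially flat. Then $(\nabla_XQ)Y=(\nabla_YQ)X$ for all $Y$, so \eqref{derivative} gives $\nabla_XQ=Q-Q^2$. Along an orbit of $X$, take a parallel orthonormal frame that diagonalizes $Q$ at $t=0$. By uniqueness for this differential equation $Q$ remains diagonal, and its entries solve $\nu'=\nu-\nu^2$ on all of $\mathbb{R}$. Solutions starting outside $[0,1]$ blow up in finite forward or backward time, so again $0\leq P\leq I$.
\end{remark}

\end{document}
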